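\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\def\eps{\varepsilon}
\def\e{{\rm e}}
\def\d{{\rm d}}
\def\ii{{\rm i}}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\N{\mathbb{N}}
\def\Z{\mathbb{Z}}
\def\A{\mathbb{A}}
\def\B{\mathbb{B}}
\def\K{\mathbb{K}}
\def\HH{{\mathfrak A}}
\def\W{{\mathfrak M}}
\def\X{{\mathfrak X}}
\def\SP{{\mathfrak S}}
\def\V{{\mathcal V}}
\def\M{{\mathcal M}}
\def\D{{\mathcal D}}
\def\ZZ{{\mathcal Z}}
\def\la{\langle}
\def\ra{\rangle}
\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}
\def\dist{\operatorname{dist}}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{example}[proposition]{Example}
\numberwithin{equation}{section}

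\title[Uniform decay for equations with memory]
{Uniform decay for equations with memory:\\ arbitrary monotone kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the contraction semigroup generated in the minimal state framework by the
equation of linear viscoelasticity
$$\partial_{tt}u(t)+A\Big[\alpha u(t)-\int_0^\infty\mu(s)u(t-s)\d s\Big]=0.$$
The kernel $\mu$ is only nonincreasing and summable, and $A$ is any strictly positive
selfadjoint operator. We give a necessary and sufficient condition for exponential stability,
which covers step kernels and singular continuous kernels. It comes from
a two-sided estimate that also yields optimal nonexponential rates.
We then determine the spectrum of the semigroup and its exact decay rate.
All the results hold in the past history framework as well,
the two semigroups being adjoint to each other up to a unitary map.
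\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preamble}
\label{S1}

\subsection{A general introduction to the problem}
The small motions of a viscoelastic solid are described by the equation
\begin{equation}
\label{ABS}
\partial_{tt}u(t)+A\Big[\alpha u(t)-\int_0^\infty\mu(s)u(t-s)\d s\Big]=0,
\end{equation}
where $A$ is a strictly positive selfadjoint operator and $\mu\geq0$ is a nonincreasing
kernel of total mass less than $\alpha$.
Fabrizio, Giorgi and Pata \cite{FGP} associated with \eqref{ABS} a contraction semigroup
$S(t)$ acting on {\it minimal states}, which retain only the part of the past
that affects the future. Their Theorem~9.1 asserts that
\begin{equation}
\label{EXP}
\|S(t)\|\leq K\e^{-\omega t}
\end{equation}
for some $K$ and some $\omega>0$, when $A^{-1}$ is compact and $\mu$ is a locally
absolutely continuous kernel satisfying
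\begin{equation}
\label{SUF}
\mu'+\delta\mu\leq0\quad\text{for some }\delta>0.
\end{equation}

Two questions arise. For exactly which pairs $(\mu,A)$ does \eqref{EXP} hold?
And what is the best $\omega$? We answer both, with no regularity assumption on $\mu$
and no compactness assumption on $A$.

Let $\delta_\star$ be the supremum of the numbers $\delta\geq0$ for which
there is $C\geq1$ such that
\begin{equation}
\label{MU}
\mu(t+s)\leq C\e^{-\delta t}\mu(s),\quad\forall t\geq0,\ \forall s>0.
\end{equation}
We will see that, for each $\lambda>0$, the equation
$$y^2=\lambda\Big[\alpha-\int_0^\infty\mu(s)\cos (ys)\,\d s\Big]$$
has exactly one positive root $y_\lambda$. The first answer (Theorem~\ref{MAIN}) is that
$S(t)$ is exponentially stable {\it if and only if}
$$\delta_\star>0\quad\text{and}\quad
\inf_{\lambda\in\sigma(A)}\,y_\lambda\int_0^\infty\mu(s)\sin (y_\lambda s)\,\d s>0.$$
The second (Theorem~\ref{RATE}) is that the supremum of the admissible $\omega$ is the smaller of
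two numbers: $\delta_\star/2$, and the distance from the imaginary axis of the set of roots of
$$z^2+\lambda\Big[\alpha-\int_0^\infty\mu(s)\e^{-zs}\d s\Big]=0,
\qquad\lambda\in\sigma(A),\quad\Re z>-\delta_\star/2.$$

\subsection{Plan of the paper}
Section~\ref{S2} reviews the literature, and Section~\ref{S3} fixes the setting.
In Section~\ref{S4} we construct the semigroup and split it into modes, whose frequencies
and resolvents are analyzed in Section~\ref{S5} and Section~\ref{S6}.
The main theorems are stated and proved in Section~\ref{S7} and Section~\ref{S8}.
Section~\ref{S9} applies them to kernels whose derivative vanishes almost everywhere.
The final Section~\ref{S10} carries everything over to the history framework.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{An Overview of Earlier Work}
\label{S2}

\subsection{From differential inequalities to flat kernels}
Most of the theory was developed in the history framework of Dafermos \cite{DAF}.
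There, exponential decay under conditions of the type \eqref{SUF} goes back to
\cite{FL,LZ,RIV}. Chepyzhov and Pata \cite{CP} proved that $\delta_\star>0$ is necessary.
They also found that certain step kernels resonate with the eigenvalues of $A$ and produce
periodic motions. In the opposite direction, Pata showed that $\delta_\star>0$ is sufficient
if the flat part of $\mu$ is not too large \cite{PAT1}, and later as soon as
\begin{equation}
\label{NOTFLAT}
\text{the set $\{s:\mu'(s)<0\}$ has positive measure}
\end{equation}
(see \cite{PAT3} and the survey \cite{PAT2}). The kernels of these papers are absolutely
continuous apart from a sequence of jumps.
The state counterparts of the necessary condition of \cite{CP} and of the result of \cite{PAT1}
are announced without proof in \cite[Section~9]{FGP}.

To our knowledge, the theorem of \cite{PAT3} is the most general sufficient condition so far, and no
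criterion was available when \eqref{NOTFLAT} fails.
Among recent works on neighboring problems, Zhou \cite{ZHOU} analyzes the resonances of a
Timoshenko system with a geometric step kernel, and Bomisso \cite{BOM} obtains two-sided
estimates on weighted histories for absolutely continuous kernels of at most polynomial decay.

\subsection{The decay rate and the spectrum}
The study of Volterra equations through the Laplace transform of the kernel is classical
\cite{PRU2}. The type of the history semigroup was investigated by K.~Liu and Z.~Liu \cite{LL}
for a class of regular kernels. Conti, Dell'Oro and Pata \cite{CDP} bounded that semigroup from
below by the translation semigroup, and examined the exponential kernel in detail.
The spectrum of the generator is studied in \cite{CDP,DEL}, and that of the translation
generator in \cite{DLP}. For the kernels treated in these papers, we claim no novelty
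for the description of the spectrum of the generator, nor for its relation with the decay rate
where that is established there.

\subsection{The present contribution}
We remove \eqref{NOTFLAT}, together with every regularity assumption on $\mu$.
In this generality the condition $\delta_\star>0$ is no longer sufficient, even for
continuous strictly decreasing kernels, and the answer depends on $\sigma(A)$.
The new results are the stability criterion (Theorem~\ref{MAIN}), the two-sided estimate behind it
(Theorem~\ref{TWO}), and the validity for {\it every} kernel of the spectral mapping
identity and of the formula for the rate (Theorem~\ref{RATE}).
Apart from textbook material, the proofs of these theorems use only
the results of Pr\"uss and Wei recalled in Section~\ref{TOOLS}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Notation and Assumptions}
\label{S3}

\subsection{Notation}
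Let $H\neq\{0\}$ be a separable complex Hilbert space; a real space is
to be complexified. Let $A$ be a selfadjoint operator on $H$ with
$$\lambda_1=\min\sigma(A)>0,$$
and let $V=\D(A^{1/2})$, with $\|u\|_V=\|A^{1/2}u\|_H$.
Inner products are linear in the first entry. For $z\in\C$ we write
$$\la z\ra=1+|z|.$$

\subsection{Assumptions on the memory kernel}
Let $\Omega=(0,\ell)$, with $0<\ell\leq\infty$. The kernel
$\mu:\Omega\to(0,\infty)$ is {\it nonincreasing and summable}.
We take it right continuous, and we extend all functions on $\Omega$ by zero.
As in \cite{FGP}, we normalize
$$\alpha=1+\kappa,\qquad\kappa=\int_0^\infty\mu(s)\d s,$$
which can always be achieved by rescaling $A$ and $\mu$.

The role of $-\mu'$ is played by the positive, possibly infinite, measure $m$ on $(0,\infty)$
defined by
$$m((s,\infty))=\mu(s).$$
Integrals against $m$ are over $(0,\infty)$ unless otherwise indicated. By the Fubini theorem,
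\begin{equation}
\label{FUB}
\int f(s)\,\d m(s)=\int_0^\infty\mu(s)f'(s)\d s
\end{equation}
whenever $f\in C^1([0,\infty))$, $f(0)=0$ and $\mu f'$ is summable.
In particular, $\int s\,\d m(s)=\kappa$.

The number $\delta_\star\in[0,\infty]$ is defined through \eqref{MU}; it is infinite
if $\ell<\infty$. We put
$$\C_\star=\{z\in\C:\Re z>-\delta_\star/2\}$$
and, for $\lambda>0$ and $z\in\C_\star\cup\ii\R$,
$$a(z)=1+\int_0^\infty\mu(s)(1-\e^{-zs})\d s,\qquad D_\lambda(z)=z^2+\lambda a(z).$$
Both functions are holomorphic on $\C_\star$. Indeed,
\begin{equation}
\label{INT}
\int_0^\infty\mu(s)\big(1+\e^{-2xs}+s\e^{-xs}\big)\d s<\infty,\quad\forall x>-\delta_\star/2.
\end{equation}
This is clear if $x>0$, and otherwise follows from \eqref{MU} with some $\delta>-2x$.

\subsection{Two abstract tools}
\label{TOOLS}
Let $G$ generate a strongly continuous semigroup on a complex Hilbert space.
Its growth bound is $\omega_0=\lim_{t\to\infty}t^{-1}\log\|\e^{tG}\|$.
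Recall that, for $t>0$, the spectral radius of $\e^{tG}$ is $\e^{\omega_0t}$, and that
$\e^{t\sigma(G)}\subset\sigma(\e^{tG})$.

\begin{theorem}[Gearhart--Pr\"uss, see \cite{PRU1}]
\label{GP}
Let $t>0$ and $z\in\C$. Then $\e^{tz}\notin\sigma(\e^{tG})$ if and only if the resolvent of $G$
exists and is uniformly bounded on the set $z+(2\pi\ii/t)\Z$.
In particular, $\omega_0<x$ if the resolvent exists and is uniformly bounded for $\Re z\geq x$.
\end{theorem}

\begin{theorem}[Wei {\cite[Theorem 1.3]{WEI}}]
\label{WEI}
If $\e^{tG}$ is a contraction semigroup and $\|(\ii y-G)X\|\geq\gamma\|X\|$ for all
$y\in\R$ and $X\in\D(G)$, then $\|\e^{tG}\|\leq\e^{\pi/2-\gamma t}$ for all $t\geq0$.
\end{theorem}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The Semigroup and Its Modes}
\label{S4}

\noindent
Following \cite{FGP}, we set $\nu=1/\mu$ on $\Omega$ and consider the Hilbert spaces
$$\V=L^2_\nu(\Omega;V),\qquad\HH=V\times H\times\V.$$
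Let $P$ be the generator of the contraction semigroup of left translations
$(L(t)\xi)(\tau)=\xi(t+\tau)$ on $\V$. The state formulation of \eqref{ABS} is governed by
$$\A(u,v,\xi)=\textstyle\big(v,-A\big[u+\int_0^\ell\xi(\tau)\d\tau\big],P\xi+\mu v\big),$$
whose domain consists of the $(u,v,\xi)\in\HH$ such that
\begin{equation}
\label{DOM}
\textstyle v\in V,\qquad u+\int_0^\ell\xi(\tau)\d\tau\in\D(A),\qquad\xi\in\D(P).
\end{equation}

Denote by $\V_0$, $L_0(t)$, $P_0$ the same objects with $\C$ in place of $V$.
Then $\mu\in\V_0$, and the inner product of $\V_0$ gives
$\la\xi,\mu\ra=\int_0^\ell\xi(\tau)\d\tau$. A change of variable shows that
$$\|L_0(t)\|^2=\sup_{s\in\Omega}\frac{\mu(t+s)}{\mu(s)}.$$
Hence {\it the growth bound of $L_0(t)$ is $-\delta_\star/2$}.

We also need the right translations $(R_0(t)\eta)(s)=\eta(s-t)$ on
$\M_0=L^2_\mu(\Omega;\C)$, with generator $T_0$.
The map $\eta\mapsto\mu\eta$ is unitary from $\M_0$ onto $\V_0$, and
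$$\la L_0(t)\xi,\mu\eta\ra=\int_0^\ell\xi(t+\tau)\overline{\eta(\tau)}\d\tau
=\la\xi,\mu R_0(t)\eta\ra.$$
So this map carries $R_0(t)$ into $L_0(t)^*$, and
\begin{equation}
\label{ADJ}
\D(P_0^*)=\mu\D(T_0),\qquad P_0^*(\mu\eta)=\mu T_0\eta.
\end{equation}

On $\X=\C\times\C\times\V_0$, the operator
$$\K(p,q,\xi)=(q,-p-\la\xi,\mu\ra,q\mu)$$
is bounded, skew-adjoint and of finite rank. Therefore, for every $\lambda>0$,
$$\A_\lambda=(0\oplus0\oplus P_0)+\sqrt\lambda\,\K$$
generates a contraction semigroup $S_\lambda(t)$ on $\X$, which we call a {\it mode}.
By variation of constants,
\begin{equation}
\label{CONT}
\|S_\lambda(t)-S_{\lambda'}(t)\|\leq t\|\K\|\,|\sqrt\lambda-\sqrt{\lambda'}|.
\end{equation}
Bounded functions of $A$ will act on $\HH$ componentwise.

\begin{proposition}
\label{DEC}
The operator $\A$ generates a contraction semigroup $S(t)$ on $\HH$, and
\begin{equation}
\label{NORM}
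\|S(t)\varphi(A)\|=\sup_{\lambda\in\sigma(A)}|\varphi(\lambda)|\,\|S_\lambda(t)\|
\end{equation}
for every bounded continuous $\varphi$ on $\sigma(A)$. Moreover, for every $z\in\C$,
\begin{equation}
\label{RESNORM}
\|(z-\A)^{-1}\|=\sup_{\lambda\in\sigma(A)}\|(z-\A_\lambda)^{-1}\|,
\end{equation}
where the norm of a resolvent is understood to be infinite on the spectrum.
\end{proposition}

\begin{proof}
By the spectral theorem, we may suppose that $H=L^2(Y)$ for a finite measure space $Y$, and that $A$
is the multiplication by a function $\Lambda:Y\to\sigma(A)$ with essential range $\sigma(A)$.
The map $(u,v,\xi)\mapsto(A^{1/2}u,v,A^{1/2}\xi)$ identifies $\HH$ with $L^2(Y;\X)$.
By \eqref{CONT} and dominated convergence,
$$(S(t)Z)(x)=S_{\Lambda(x)}(t)Z(x)$$
defines a strongly continuous contraction semigroup.
Taking the Laplace transform, the resolvent of its generator at the point $1$ acts pointwise in $x$.
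Hence the generator is $Z\mapsto\A_\Lambda Z$, defined for those $Z$ with
$Z(x)\in\C^2\times\D(P_0)$ almost everywhere and $\A_\Lambda Z\in L^2(Y;\X)$.
In the same way, $P$ is the pointwise action of $P_0$.
Reading the three components of $\A_\Lambda Z$ in order, we find exactly the three conditions
\eqref{DOM}. So the generator is $\A$. Likewise, $\A^*$ is the pointwise action of $\A_\Lambda^*$.

The norm of $S(t)\varphi(A)$ is the essential supremum of
$|\varphi(\Lambda)|\,\|S_\Lambda(t)\|$, and \eqref{NORM} follows from \eqref{CONT}.

If the right-hand side of \eqref{RESNORM} is finite, we invert $z-\A$ pointwise and
get the inequality $\leq$. Conversely, let $N=\|(z-\A)^{-1}\|<\infty$,
$\lambda\in\sigma(A)$ and $X\in\D(\A_\lambda)$.
The set $E=\{|\sqrt\Lambda-\sqrt\lambda|<\eps\}$ has positive measure.
Applying $z-\A$ to $\chi_EX$, we obtain
$$\|X\|\leq N\big(\|(z-\A_\lambda)X\|+\eps\|\K\|\|X\|\big).$$
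Thus $z-\A_\lambda$ is bounded below by $1/N$. The same argument applies to its adjoint.
Hence $z-\A_\lambda$ has an inverse of norm at most $N$.
\end{proof}

\begin{remark}
The link with \eqref{ABS} does not require any regularity of $\mu$.
For $(u_0,v_0,\xi_0)\in\D(\A)$, the third component of the solution is
$$\xi^t=L(t)\xi_0+\int_0^tL(t-s)\mu\,\partial_tu(s)\d s.$$
Integrating over $\Omega$, and then by parts in $s$, we get
$$\partial_{tt}u(t)+A\Big[\alpha u(t)-\int_0^t\mu(s)u(t-s)\d s-F_0(t)\Big]=0,$$
where $F_0(t)=\int_t^\infty[\mu(\tau)u_0-\xi_0(\tau)]\d\tau$ accounts for the past,
as in \cite[Section~11]{FGP}.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The Natural Frequencies}
\label{S5}

\noindent
For $y\geq0$, we define
\begin{align*}
c(y)&=\Re a(\ii y)=1+\int_0^\infty\mu(s)(1-\cos ys)\d s,\\
\psi(y)&=y\Im a(\ii y)=y\int_0^\infty\mu(s)\sin ys\,\d s=\int(1-\cos ys)\,\d m(s),
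\end{align*}
the last equality being \eqref{FUB}. Then $1\leq c\leq1+2\kappa$, $\psi\geq0$, and
\begin{equation}
\label{LIP}
|\psi(y)-\psi(y')|\leq\kappa|y-y'|.
\end{equation}
Moreover, for $y>0$,
\begin{equation}
\label{DIY}
D_\lambda(\ii y)=\lambda c(y)-y^2+\ii\lambda\,\frac{\psi(y)}{y}.
\end{equation}
However irregular the kernel is, the real part of this expression changes sign only once.

\begin{lemma}
\label{FREQ}
The function $c$ belongs to $C^1(0,\infty)$, and
\begin{equation}
\label{CUSA}
2\leq2c(y)-yc'(y)\leq2+6\kappa.
\end{equation}
Consequently, $\Theta(y)=y/\sqrt{c(y)}$ is an increasing bijection of $[0,\infty)$, and both
$\Theta$ and $\Theta^{-1}$ are Lipschitz continuous.
\end{lemma}

\begin{proof}
By \eqref{FUB},
\begin{equation}
\label{CM}
c(y)=1+\int\Big(s-\frac{\sin ys}{y}\Big)\d m(s).
\end{equation}
The $y$-derivative of the integrand is bounded by $2s/y$, so we can differentiate and get
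$$2c(y)-yc'(y)=2+\int s\Big(2+\cos ys-3\,\frac{\sin ys}{ys}\Big)\d m(s).$$
The bracket is at most $6$. It is nonnegative by the classical Cusa--Huygens inequality
$3\sin\theta\leq\theta(2+\cos\theta)$, which holds for all $\theta\geq0$ because
$$\frac{\d}{\d\theta}\Big(\theta-\frac{3\sin\theta}{2+\cos\theta}\Big)
=\Big(\frac{1-\cos\theta}{2+\cos\theta}\Big)^2.$$
This proves \eqref{CUSA}. Hence $\Theta'=(2c-yc')/(2c^{3/2})$ lies between two positive constants.
\end{proof}

\begin{definition}
The {\it natural frequency} and the {\it damping} of the mode $\lambda$ are
$$y_\lambda=\Theta^{-1}(\sqrt\lambda)\quad\text{and}\quad d(\lambda)=\min\{1,\psi(y_\lambda)\}.$$
\end{definition}

Thus $y_\lambda^2=\lambda c(y_\lambda)$, and so
$\lambda\leq y_\lambda^2\leq(1+2\kappa)\lambda$.
For bounded kernels, there is no need to compute $y_\lambda$.

\begin{lemma}
\label{BDD}
Let $\mu$ be bounded and $\delta_\star>0$. Then there is $C\geq1$ such that
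$$C^{-1}\psi(\sqrt{\alpha\lambda})\leq d(\lambda)\leq C\psi(\sqrt{\alpha\lambda}),
\quad\forall\lambda>0.$$
\end{lemma}

\begin{proof}
Now $m$ has finite mass $\mu_0=\sup\mu$. By \eqref{CM}, the Cauchy--Schwarz inequality and
$\sin^2\theta\leq2(1-\cos\theta)$,
$$|\sqrt\alpha\,\Theta(y)-y|\leq y|\alpha-c(y)|=\Big|\int\sin ys\,\d m(s)\Big|
\leq\sqrt{2\mu_0\psi(y)}.$$
Let $\tilde y=\sqrt{\alpha\lambda}=\sqrt\alpha\,\Theta(y_\lambda)$.
The left-hand side equals $|\tilde y-y_\lambda|$ when $y=y_\lambda$, and
$\sqrt\alpha\,|\Theta(\tilde y)-\Theta(y_\lambda)|$ when $y=\tilde y$. By Lemma~\ref{FREQ},
$$|\tilde y-y_\lambda|\leq C\min\big\{\sqrt{\psi(y_\lambda)},\sqrt{\psi(\tilde y)}\big\}.$$
On the other hand, $\sqrt{2\psi(y)}$ is the norm of $s\mapsto1-\e^{\ii ys}$ in $L^2(m)$.
It is a Lipschitz function of $y$, since $\int s^2\d m(s)<\infty$ by \eqref{FUB} and \eqref{INT}.
Hence $\psi(y_\lambda)$ and $\psi(\tilde y)$ are comparable.
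So are $\psi(y_\lambda)$ and $d(\lambda)$, because $\psi\leq2\mu_0$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The Resolvent of a Single Mode}
\label{S6}

\noindent
In this section we fix a real number $x_0>-\delta_\star/2$, and $C$ denotes constants depending
only on $\mu$ and $x_0$. For $z\in\C_\star$, let
$$Q_z=(z-P_0)^{-1}=\int_0^\infty\e^{-zt}L_0(t)\d t.$$
Then $\|Q_z\|\leq C$ for $\Re z\geq x_0$. The monotonicity of $\mu$ gives a gain of one power
of $z$ in the direction of the vector $\mu$.

\begin{lemma}
\label{GAIN}
For $\Re z\geq x_0$, we have $a(z)=1+z\la Q_z\mu,\mu\ra$ and
\begin{equation}
\label{QEST}
\|Q_z\mu\|+\|Q_z^*\mu\|+|a'(z)|\leq\frac{C}{\la z\ra}.
\end{equation}
Besides, $|za'(z)|\leq\beta(\Re z)$, where $\beta(x)\to0$ as $x\to\infty$.
\end{lemma}

\begin{proof}
By \eqref{INT},
$$I(z)=\int_0^\infty\mu(t)|1-\e^{-zt}|^2\d t\leq C.$$
Writing $\mu(\tau+t)=m((\tau+t,\infty))$ and exchanging the integrals,
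$$z(Q_z\mu)(\tau)=z\int_0^\infty\e^{-zt}\mu(\tau+t)\d t
=\int_{(\tau,\infty)}\big(1-\e^{-z(s-\tau)}\big)\d m(s).$$
The interval $(\tau,\infty)$ has mass $\mu(\tau)=1/\nu(\tau)$. So the Cauchy--Schwarz
inequality and \eqref{FUB} give
\begin{align*}
\|zQ_z\mu\|^2&\leq\int_0^\ell\int_{(\tau,\infty)}|1-\e^{-z(s-\tau)}|^2\d m(s)\,\d\tau\\
&=\int\Big(\int_0^s|1-\e^{-zt}|^2\d t\Big)\d m(s)=I(z).
\end{align*}
Next, for every $\xi\in\V_0$,
$$z\la Q_z\xi,\mu\ra=z\int_0^\infty\e^{-zt}\int_t^\infty\xi(\tau)\d\tau\,\d t
=\int_0^\ell(1-\e^{-z\tau})\xi(\tau)\d\tau.$$
This yields $\|zQ_z^*\mu\|^2\leq I(z)$ and, for $\xi=\mu$, the formula for $a(z)$.

Finally, $a'(z)=\int_0^\infty s\mu(s)\e^{-zs}\d s$ is bounded by \eqref{INT}.
Choosing $f(s)=s\e^{-zs}$ in \eqref{FUB},
$$za'(z)=\int_0^\infty\mu(s)\e^{-zs}\d s-\int s\e^{-zs}\d m(s).$$
Thus we can take
$$\beta(x)=\int_0^\infty\mu(s)\e^{-xs}\d s+\int s\e^{-xs}\d m(s),$$
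which is finite at $x_0$ by \eqref{FUB} and \eqref{INT}, and decreases to zero.
We have shown that the left-hand side of \eqref{QEST} is bounded, and remains so when
multiplied by $|z|$.
\end{proof}

\begin{proposition}
\label{RES}
Let $\lambda>0$ and $\Re z\geq x_0$. If $D_\lambda(z)=0$, then $z$ is an eigenvalue of $\A_\lambda$.
Otherwise, $z\notin\sigma(\A_\lambda)$ and
\begin{equation}
\label{RESEST}
\|(z-\A_\lambda)^{-1}\|\leq C\Big(1+\frac{\la z\ra^2+\lambda}{\la z\ra|D_\lambda(z)|}\Big).
\end{equation}
\end{proposition}

\begin{proof}
Given $(f,g,h)\in\X$, put $\rho=\sqrt\lambda$, $b=\la Q_z\mu,\mu\ra$ and $w=\la Q_zh,\mu\ra$.
The equation $(z-\A_\lambda)(p,q,\xi)=(f,g,h)$ is equivalent to
$\xi=Q_zh+\rho qQ_z\mu$, together with
$$\begin{cases}
zp-\rho q=f,\\
\rho p+(z+\lambda b)q=g-\rho w.
\end{cases}$$
By Lemma~\ref{GAIN}, the determinant of this system is $z^2+\lambda(1+zb)=D_\lambda(z)$.
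If it vanishes, the homogeneous equation has a nontrivial solution.
If not, there is a unique solution, with
\begin{align*}
D_\lambda(z)p&=(z+\lambda b)f+\rho g-\lambda w,\\
D_\lambda(z)q&=zg-\rho zw-\rho f.
\end{align*}
For $(f,g,h)$ of unit norm, \eqref{QEST} gives $|b|+|w|\leq C/\la z\ra$. Hence
$$|D_\lambda(z)p|\leq C\Big(\la z\ra+\rho+\frac\lambda{\la z\ra}\Big),\qquad
|D_\lambda(z)q|\leq C(\la z\ra+\rho),$$
and $\|\xi\|\leq C+C\rho|q|/\la z\ra$.
Since $2\rho\leq\la z\ra+\lambda/\la z\ra$, we arrive at \eqref{RESEST}.
\end{proof}

It remains to look outside $\C_\star$. Results of the following kind are discussed in the
history framework in \cite{CDP,DEL,DLP}; we give a proof valid for all kernels.

\begin{lemma}
\label{HALF}
For every $\lambda>0$, we have $\C\setminus\C_\star\subset\sigma(\A_\lambda)$.
\end{lemma}

\begin{proof}
Let $z\notin\sigma(\A_\lambda)$, and write $\zeta=\bar z=x+\ii y$. We must show that
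$x>-\delta_\star/2$. The operator $\zeta-\A_\lambda^*$ is invertible and $\K$ has finite rank.
So $\zeta-P_0^*$ is a Fredholm operator of index zero, and by \eqref{ADJ} the same is true of
$\zeta-T_0$.

Let $w\in\C$, $\eta\in\D(T_0)$ and $g=(w-T_0)\eta$. For every $t>0$,
$$\eta-\e^{-wt}R_0(t)\eta=\int_0^t\e^{-wr}R_0(r)g\,\d r.$$
Since $R_0(t)\eta$ vanishes on $(0,t)$, it follows that
\begin{equation}
\label{VOLT}
\eta(s)=(E_wg)(s):=\int_0^s\e^{-wr}g(s-r)\d r
\end{equation}
almost everywhere in $\Omega$. In particular, $\zeta-T_0$ is injective, hence invertible,
and its inverse $E_\zeta$ is bounded on $\M_0$.

If $\Re w\geq x$, setting $\tilde g(s)=\e^{-\ii ys}|g(s)|$, we have the pointwise bound
$$|E_wg|\leq E_x|g|=|E_\zeta\tilde g|.$$
Then \eqref{VOLT} gives
$$\|\eta\|\leq\|E_\zeta\|\,\|(w-T_0)\eta\|,\quad\forall\eta\in\D(T_0).$$
Boundary points of the spectrum are approximate eigenvalues, so the half-plane $\Re w\geq x$
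contains no boundary point of $\sigma(T_0)$. As it is connected and contains $\zeta$, it lies in the
resolvent set, and the resolvent is bounded there by $\|E_\zeta\|$.
By Theorem~\ref{GP}, the growth bound $-\delta_\star/2$ of $R_0(t)$ is less than $x$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Exponential Stability}
\label{S7}

\subsection{Statement of the results}
Only the assumptions of Section~\ref{S3} are in force.

\begin{theorem}
\label{MAIN}
The semigroup $S(t)$ is exponentially stable if and only if
$$\delta_\star>0\quad\text{and}\quad\inf_{\lambda\in\sigma(A)}\psi(y_\lambda)>0.$$
When $\mu$ is bounded, the second condition can be replaced by
$$\inf_{\lambda\in\sigma(A)}\int\big(1-\cos(\sqrt{\alpha\lambda}\,s)\big)\d m(s)>0.$$
\end{theorem}

The second condition says that the measure $m$ must not concentrate near the multiples of the periods
$2\pi/y_\lambda$. The theorem will be deduced from a quantitative statement, in which
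the function $\varphi$ prescribes the regularity of the initial data.

\begin{theorem}
\label{TWO}
Let $\delta_\star>0$. There are $\gamma_1,\gamma_2>0$, depending only on $\mu$ and $\lambda_1$, such that
$$\sup_{\lambda\in\sigma(A)}|\varphi(\lambda)|\e^{-\gamma_1d(\lambda)t}
\leq\|S(t)\varphi(A)\|\leq
\e^{\pi/2}\sup_{\lambda\in\sigma(A)}|\varphi(\lambda)|\e^{-\gamma_2d(\lambda)t}$$
for every $t\geq0$ and every bounded continuous function $\varphi$ on $\sigma(A)$.
\end{theorem}

\begin{corollary}
\label{POLY}
Let $\delta_\star>0$ and $p>0$. Then $\|S(t)A^{-1/2}\|=O(t^{-1/p})$ as $t\to\infty$
if and only if
$$\inf_{\lambda\in\sigma(A)}\lambda^{p/2}d(\lambda)>0.$$
\end{corollary}

\subsection{Proof of Theorem \ref{TWO}}
In view of \eqref{NORM}, the theorem follows from the next two lemmas.
Here $\delta_\star>0$, $\lambda\geq\lambda_1$, and $k,C$ denote positive constants depending
only on $\mu$ and $\lambda_1$, which may change from line to line.

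\begin{lemma}
We have $\|S_\lambda(t)\|\leq\e^{\pi/2-\gamma_2d(\lambda)t}$.
\end{lemma}

\begin{proof}
We may assume $d(\lambda)>0$. We claim that
\begin{equation}
\label{CLAIM}
|D_\lambda(\ii y)|\geq k\,d(\lambda)\,\frac{\la y\ra^2+\lambda}{\la y\ra},\quad\forall y\in\R.
\end{equation}
By conjugation, it suffices to take $y\geq0$. Let $\rho=\sqrt\lambda=\Theta(y_\lambda)$.
By Lemma~\ref{FREQ} and $\rho\geq\sqrt{\lambda_1}$,
\begin{equation}
\label{REAL}
|\Re D_\lambda(\ii y)|=c(y)\big(\rho+\Theta(y)\big)|\Theta(y_\lambda)-\Theta(y)|
\geq k(\rho+\la y\ra)|y-y_\lambda|.
\end{equation}
If $|y-y_\lambda|\geq y_\lambda/2$, then
$$|y-y_\lambda|\geq\tfrac15(y+y_\lambda)\geq k(\rho+\la y\ra).$$
So $|D_\lambda(\ii y)|\geq k(\la y\ra^2+\lambda)$, which implies \eqref{CLAIM}.
If instead $|y-y_\lambda|<y_\lambda/2$, the numbers $y$, $\la y\ra$ and $\rho$ are comparable.
Then \eqref{DIY}, \eqref{REAL} and \eqref{LIP} give
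$$|D_\lambda(\ii y)|\geq k\rho\big(\kappa|y-y_\lambda|+\psi(y)\big)\geq k\rho\,\psi(y_\lambda),$$
and \eqref{CLAIM} holds again.

Since $d(\lambda)\leq1$, Proposition~\ref{RES} with $x_0=0$ now yields
$$\|(\ii y-\A_\lambda)^{-1}\|\leq C/d(\lambda),\quad\forall y\in\R.$$
An application of Theorem~\ref{WEI} ends the proof.
\end{proof}

\begin{lemma}
We have $\|S_\lambda(t)\|\geq\e^{-\gamma_1d(\lambda)t}$.
\end{lemma}

\begin{proof}
It is enough to find $z\in\sigma(\A_\lambda)$ with $\Re z\geq-\gamma_1d(\lambda)$.
Fix $r=\min\{1,\delta_\star/5\}$. By \eqref{QEST} with $x_0=-2r$ and the Cauchy estimates,
$$|a''(z)|\leq C/\la z\ra\quad\text{for }\Re z\geq-r.$$
Write $y=y_\lambda$, and consider for $|w|\leq r$ the function
$$F(w)=\frac{c(y)}{y}\,D_\lambda(\ii y+w).$$
Since $\lambda c(y)=y^2$, formula \eqref{DIY} gives $F(0)=\ii\psi(y)$.
Differentiating the real part of \eqref{DIY} and using \eqref{CUSA},
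$$|F'(0)|\geq\frac{c(y)}y\,|\lambda c'(y)-2y|=2c(y)-yc'(y)\geq2.$$
Moreover, as $\lambda_1\leq\lambda\leq y^2$,
$$|F''(w)|\leq\frac{c(y)}y\Big(2+\frac{C\lambda}{\la y\ra}\Big)\leq C_0,$$
with $C_0$ independent of $\lambda$. Let $\eps_0=\min\{r,1/C_0\}$.

Suppose first that $\psi(y)\leq\eps_0$, so that $d(\lambda)=\psi(y)$.
If $\psi(y)=0$, then $F(0)=0$. Otherwise, on the circle $|w|=\psi(y)$,
$$|F(w)-F'(0)w|\leq\psi(y)+\tfrac12C_0\psi(y)^2<2\psi(y)\leq|F'(0)w|,$$
and $F$ vanishes inside the circle by the Rouch\'e theorem.
Either way, Proposition~\ref{RES} provides an eigenvalue $z$ with $\Re z\geq-d(\lambda)$.

Suppose next that $\psi(y)>\eps_0$. Then $d(\lambda)\geq\eps_0$, and it suffices to find a
point of $\sigma(\A_\lambda)$ in an interval $[-x_1,0]$ independent of $\lambda$.
If $\delta_\star<\infty$, Lemma~\ref{HALF} provides the point $-\delta_\star/2$.
If $\delta_\star=\infty$, we note that
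$$a(-x)\leq1-\frac{x^3}6\int_0^\infty s^3\mu(s)\d s,\quad\forall x>0,$$
and we choose $x_1>0$ such that $x_1^2+\lambda_1a(-x_1)<0$.
Then $D_\lambda(-x_1)<0<D_\lambda(0)$ for all $\lambda\geq\lambda_1$, so that
$\A_\lambda$ has an eigenvalue in $(-x_1,0)$.
\end{proof}

\subsection{Proofs of Theorem \ref{MAIN} and Corollary \ref{POLY}}
If $\delta_\star=0$, then $0\in\sigma(\A)$ by Lemma~\ref{HALF} and \eqref{RESNORM},
and $S(t)$ is not exponentially stable.
If $\delta_\star>0$, Theorem~\ref{TWO} with $\varphi=1$ shows that exponential stability is
equivalent to $\inf_{\sigma(A)}d>0$. Together with Lemma~\ref{BDD}, this proves Theorem~\ref{MAIN}.

For the corollary, take $\varphi(\lambda)=\lambda^{-1/2}$.
If $\lambda^{-1/2}\leq Cd(\lambda)^{1/p}$ on $\sigma(A)$, the upper bound gives
$$\|S(t)A^{-1/2}\|\leq C\sup_{x>0}x^{1/p}\e^{-\gamma_2xt}\leq Ct^{-1/p}.$$
Conversely, let $\|S(t)A^{-1/2}\|\leq Ct^{-1/p}$ for large $t$, and hence,
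with a larger $C$, for all $t>0$.
The lower bound forces $d(\lambda)>0$ on $\sigma(A)$, and at $t=1/d(\lambda)$ it gives
$\lambda^{-1/2}\e^{-\gamma_1}\leq Cd(\lambda)^{1/p}$. \qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The Exact Decay Rate}
\label{S8}

\subsection{Statement of the result}
The {\it decay rate} of the semigroup is
$$\omega_\star=-\lim_{t\to\infty}\frac{\log\|S(t)\|}{t},$$
that is, the supremum of the $\omega$ for which \eqref{EXP} holds with some $K$. Let
$$\ZZ=\big\{z\in\C_\star:D_\lambda(z)=0\text{ for some }\lambda\in\sigma(A)\big\}.$$

\begin{theorem}
\label{RATE}
For every $\mu$ and $A$ as in Section~\ref{S3},
\begin{equation}
\label{SPEC}
\sigma(\A)=\{z\in\C:\Re z\leq-\delta_\star/2\}\cup\overline\ZZ
\end{equation}
and
\begin{equation}
\label{SMT}
\sigma(S(t))\setminus\{0\}=\overline{\e^{t\sigma(\A)}}\setminus\{0\},\quad\forall t>0.
\end{equation}
In particular, with the convention $\inf\emptyset=\infty$,
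\begin{equation}
\label{OMEGA}
\omega_\star=\min\Big\{\frac{\delta_\star}2,\ \inf_{z\in\ZZ}(-\Re z)\Big\}.
\end{equation}
\end{theorem}

As a consequence, no choice of the kernel can make a given body relax arbitrarily fast.
Recall that the equilibrium modulus $\alpha-\kappa$ has been normalized to $1$.

\begin{corollary}
\label{LIMIT}
If $A$ is unbounded, then $\omega_\star\leq\sqrt{2\lambda_1}$ for every kernel $\mu$.
\end{corollary}

We do not claim that the constant $\sqrt2$ is optimal.

\subsection{Proof of Theorem \ref{RATE}}
Call $\SP$ the closed set on the right-hand side of \eqref{SPEC}.
The main point is that $D_\lambda$ can be small only near $\SP$, uniformly in $\lambda$.

\begin{lemma}
\label{KEY}
Given $x\in\R$ and $\eps>0$, there is $C>0$ such that
$$\la z\ra^2+\lambda\leq C\la z\ra|D_\lambda(z)|$$
whenever $\lambda\in\sigma(A)$, $\Re z=x$ and $\dist(z,\SP)>\eps$.
\end{lemma}

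\begin{proof}
Suppose not. Then $x_0=x-\eps>-\delta_\star/2$, and there are $z_n,\lambda_n$ as in the statement
such that the holomorphic functions
$$F_n(w)=\frac{\la z_n\ra}{\la z_n\ra^2+\lambda_n}\,D_{\lambda_n}(z_n+w),\qquad\Re w>-\eps,$$
satisfy $F_n(0)\to0$. Setting $\theta_n=\lambda_n/(\la z_n\ra^2+\lambda_n)$, we have
\begin{align}
\label{FN}
\frac{F_n(w)}{\la z_n\ra}&=(1-\theta_n)\frac{(z_n+w)^2}{\la z_n\ra^2}+\theta_na(z_n+w),\\
\label{FNP}
F_n'(w)&=2(1-\theta_n)\frac{z_n+w}{\la z_n\ra}+\theta_n\la z_n\ra a'(z_n+w).
\end{align}
Since $\la z_n\ra\leq\la w\ra\la z_n+w\ra$, estimate \eqref{QEST} gives $|F_n'(w)|\leq C\la w\ra$.
By the Montel theorem, a subsequence of $F_n$ converges locally uniformly in the half-plane.
The limit vanishes at $0$, whereas no $F_n$ vanishes in the disc $|w|<\eps$.
By the Hurwitz theorem, the limit is identically zero. Thus, along the subsequence,
\begin{equation}
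\label{ZERO}
F_n(w)\to0\quad\text{and}\quad F_n'(w)\to0\qquad\text{for }\Re w>-\eps.
\end{equation}
We may also assume that $\theta_n\to\theta\in[0,1]$, and that either $z_n\to z\in\C$ or $|z_n|\to\infty$.

In the first case, choose $w$ with $\Re w>0$ such that $z+w$ is real and positive.
Then $a(z+w)\geq1$, so the right-hand side of \eqref{FN} has a strictly positive limit.
This contradicts \eqref{ZERO}.

In the second case, $z_n^2/\la z_n\ra^2\to-1$, and $a(z_n)\to\alpha$ by the Riemann--Lebesgue lemma.
Letting $n\to\infty$ in \eqref{FN} with $w=0$, we find $\theta=1/(1+\alpha)<1/2$.
For real $w>0$, formula \eqref{FNP} and Lemma~\ref{GAIN} then give
$$\liminf_{n\to\infty}|F_n'(w)|\geq2(1-\theta)-\theta\beta(x+w)\geq1-\beta(x+w).$$
This is positive for large $w$, which contradicts \eqref{ZERO} again.
\end{proof}

By Proposition~\ref{RES}, Lemma~\ref{HALF} and \eqref{RESNORM}, the closed set $\sigma(\A)$
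contains $\SP$. On the other hand, Lemma~\ref{KEY}, \eqref{RESEST} and \eqref{RESNORM} show
that the resolvent of $\A$ exists and is uniformly bounded on each set
\begin{equation}
\label{SET}
\{z\in\C:\Re z=x,\ \dist(z,\SP)>\eps\}.
\end{equation}
This proves \eqref{SPEC}.

The inclusion $\supset$ in \eqref{SMT} is true for every semigroup.
For the other one, let $\e^{tz}$ lie outside the closure of $\e^{t\SP}$.
There is $\eps>0$ such that $\e^{t(z+w)}\notin\e^{t\SP}$ for $|w|\leq2\eps$.
Hence $z+(2\pi\ii/t)\Z$ is contained in the set \eqref{SET} with $x=\Re z$, and
$\e^{tz}\notin\sigma(S(t))$ by Theorem~\ref{GP}.
Finally, computing the spectral radius of $S(t)$ from \eqref{SPEC} and \eqref{SMT},
we obtain \eqref{OMEGA}. \qed

\subsection{Proof of Corollary \ref{LIMIT}}
Let $0<r<\omega_\star$. By \eqref{OMEGA}, for each $\lambda\in\sigma(A)$ the function $D_\lambda$
is holomorphic and has no zeros on the disc $|z|\leq r$.
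Since $D_\lambda(0)>0$, we have $D_\lambda(-r)>0$. Letting $\lambda\to\infty$, we get $a(-r)\geq0$.
Therefore, for $|z|=r$,
$$|a(z)|\leq1+\int_0^\infty\mu(s)(\e^{rs}-1)\d s=2-a(-r)\leq2.$$
If $r^2>2\lambda_1$, the Rouch\'e theorem would give two zeros of $z^2+\lambda_1a(z)$ in the disc.
Hence $r^2\leq2\lambda_1$. \qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Flat Kernels Revisited}
\label{S9}

\noindent
We first identify the kernels that give exponential stability regardless of the operator.

\begin{corollary}
\label{UNIV}
For a given kernel $\mu$, the following are equivalent.
\begin{itemize}
\item[(i)] $S(t)$ is exponentially stable for every choice of $H$ and $A$.
\item[(ii)] $S(t)$ is exponentially stable for one operator $A$ satisfying
\begin{equation}
\label{GAP}
\lim_{r\to\infty}\dist\big(r,\sigma(A^{1/2})\big)=0.
\end{equation}
\item[(iii)] $\delta_\star>0$ and $\liminf_{y\to\infty}\psi(y)>0$.
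\end{itemize}
\end{corollary}

\begin{proof}
Clearly (i) implies (ii): take $\sigma(A)=\N$.
If \eqref{GAP} holds, Lemma~\ref{FREQ} shows that the distance of $y$ from
$\{y_\lambda:\lambda\in\sigma(A)\}$ tends to zero as $y\to\infty$.
So (ii) implies (iii), by Theorem~\ref{MAIN} and \eqref{LIP}.

Assume (iii). If $\psi(y)=0$ for some $y>0$, then $m$ is concentrated on $(2\pi/y)\N$
and $\psi(ny)=0$ for all $n\in\N$, which is excluded. Being continuous, $\psi$ then satisfies
\begin{equation}
\label{INF}
\inf_{y\geq b}\psi(y)>0,\quad\forall b>0,
\end{equation}
and (i) follows from Theorem~\ref{MAIN}.
\end{proof}

\begin{remark}
Under \eqref{NOTFLAT}, the Riemann--Lebesgue lemma gives
$$\liminf_{y\to\infty}\psi(y)\geq\lim_{y\to\infty}\int_\eps^\infty|\mu'(s)|(1-\cos ys)\d s
=\int_\eps^\infty|\mu'(s)|\d s>0$$
for small $\eps>0$. Thus the corollary contains \cite[Theorem~9.1]{FGP} and, through Section~\ref{S10},
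the exponential stability theorems of \cite{PAT1,PAT3} quoted in Section~\ref{S2}.
\end{remark}

In all the examples below $\mu'=0$ almost everywhere, so that none of those theorems applies.

\begin{example}
The following two kernels satisfy (iii), and so give exponential stability for every $A$.
The first is the step kernel $\mu=\sum_{j\geq0}\chi_{(0,2^{-j})}$.
For $y\geq1$, one of the numbers $2^{-j}y$ lies in $[1,2)$, whence
$$\psi(y)=\sum_{j\geq0}\big(1-\cos(2^{-j}y)\big)\geq1-\cos1.$$
The second is $\mu=1-{\mathfrak C}$ on $(0,1)$, where ${\mathfrak C}$ is the Cantor function.
Here $m$ is the Cantor measure. For $y\geq1$, one of the numbers $3^{-j}y$ with $j\geq1$ lies in
$[\frac13,1)$, whence
$$\psi(y)\geq1-\Big|\int\e^{\ii ys}\d m(s)\Big|=1-\prod_{j\geq1}|\cos(3^{-j}y)|\geq1-\cos\tfrac13.$$
\end{example}

From now on, $A_{\rm D}$ and $A_{\rm M}$ denote the operator $-\partial_{xx}$ on $L^2(0,\pi)$
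with Dirichlet and with mixed Dirichlet--Neumann conditions. Their eigenvalues are
$n^2$ and $(n-\frac12)^2$, respectively, with $n\geq1$.
We will use Dirichlet's approximation theorem (see \cite{SCH}): given
$\vartheta\in\R^N$ and an integer $Q\geq1$, there is an integer $n$ such that
\begin{equation}
\label{DIR}
1\leq n\leq Q^N\quad\text{and}\quad e_n:=\max_j\dist(n\vartheta_j,\Z)\leq1/Q.
\end{equation}

\begin{example}
Let $\mu=\sum_jh_j\chi_{(0,s_j)}$ be a bounded step kernel, with $h_j>0$ and $\sum_jh_j<\infty$. Then
$$\psi(y)=\sum_jh_j(1-\cos ys_j).$$
Applying \eqref{DIR} to finitely many of the numbers
$\vartheta_j=\sqrt\alpha\,s_j/(2\pi)$, and bounding the tail of the series by twice its mass, we get
$\inf_n\psi(\sqrt\alpha\,n)=0$. Hence $S(t)$ is not exponentially stable for $A=A_{\rm D}$.
Since \eqref{INF} fails, the same is true for every $A$ satisfying \eqref{GAP}.

Nevertheless, a single step can suffice for other operators. Take
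$$\mu=\frac3\pi\,\chi_{(0,\pi)},\qquad\alpha=4.$$
For $A=A_{\rm M}$, we have $\psi(\sqrt{\alpha\lambda})=\psi(2n-1)=6/\pi$ for all $n$, and
$S(t)$ {\it is} exponentially stable.
With the same kernel and $A=A_{\rm D}$, we have $\psi(2n)=0$, and every mode carries
an undamped oscillation.
\end{example}

\begin{example}
Exponential stability can fail for a continuous, strictly decreasing kernel with finite delay.
Let $b_j$, $j\geq1$, be independent random variables with values in $\{0,1\}$, where $b_j=1$
with probability $1/(j+1)$. Let $m$ be $h$ times the law of $\pi\sum_j2^{-j}b_j$,
with $h>0$ chosen so that $\kappa=3$, that is, $\alpha=4$.
This measure charges every subinterval of $(0,\pi)$. It has no atoms, because $\prod_jj/(j+1)=0$.
So $\mu$ is continuous and strictly decreasing on $[0,\pi]$, with $\mu(\pi)=0$ and
$\delta_\star=\infty$. By periodicity and the inequality $1-\cos\theta\leq|\theta|$,
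$$\psi(2\cdot2^n)\leq2\pi h\sum_{j>n}\frac{2^{n-j}}{j+1}\leq\frac{2\pi h}{n+2}.$$
By Theorem~\ref{MAIN}, $S(t)$ is not exponentially stable for $A=A_{\rm D}$.
\end{example}

\begin{example}
Let $A=A_{\rm D}$ and $\mu=\sum_{j=1}^Nh_j\chi_{(0,s_j)}$, with $h_j>0$.
Put $\vartheta_j=\sqrt\alpha\,s_j/(2\pi)$, and let $e_n$ be as in \eqref{DIR}.
By Lemma~\ref{BDD}, $d(n^2)$ is comparable with $e_n^2$.
Choosing $Q=\lceil\sqrt t\,\rceil$ in \eqref{DIR}, we deduce from Theorem~\ref{TWO} that
$$\|S(t)A^{-1/2}\|\geq k\,t^{-N/2},\quad\forall t\geq1,$$
for some $k>0$. By Corollary~\ref{POLY} with $p=2/N$, the matching bound
$\|S(t)A^{-1/2}\|=O(t^{-N/2})$ holds if and only if
$$\inf_{n\geq1}n^{1/N}e_n>0,$$
that is, if and only if $\vartheta$ is badly approximable.
Such vectors exist for every $N$ (see \cite{SCH}), and can be taken with positive entries.
Each of them comes from a kernel: fix $\alpha>1$, which determines the $s_j$, and choose the $h_j$ with
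$\sum_jh_js_j=\alpha-1$. Hence $t^{-N/2}$ is exactly the best rate attainable with $N$ steps.
\end{example}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{State and History in Duality}
\label{S10}

\noindent
In the framework of Dafermos \cite{DAF}, the phase space is
$$\W=V\times H\times L^2_\mu(\Omega;V).$$
Denoting by $T$ the generator of the right translations on $L^2_\mu(\Omega;V)$,
the evolution is governed by
$$\B(u,v,\eta)=\textstyle\big(v,-A\big[u+\int_0^\ell\mu(s)\eta(s)\d s\big],T\eta+v\big),$$
defined when $v\in V$, the square bracket belongs to $\D(A)$, and $\eta\in\D(T)$.
Consider the unitary map $J:\W\to\HH$ given by
$$J(u,v,\eta)=(u,-v,\mu\eta).$$

\begin{proposition}
\label{DUAL}
The operator $\B$ generates a contraction semigroup $\Sigma(t)$ on $\W$, and
$$\Sigma(t)=J^{-1}S(t)^*J,\quad\forall t\geq0.$$
\end{proposition}

\begin{proof}
As in the proof of Proposition~\ref{DEC}, $\B$ is the pointwise action of the operators
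$$\B_\lambda(p,q,\eta)=(0,0,T_0\eta)+\sqrt\lambda\,\big(q,-p-\la\mu\eta,\mu\ra,q\big)$$
on $\C^2\times\M_0$, while $\A^*$ is the pointwise action of
$\A_\lambda^*=(0\oplus0\oplus P_0^*)-\sqrt\lambda\,\K$.
The map $J$ acts pointwise too. By \eqref{ADJ}, it carries $\D(\B_\lambda)$ onto
$\D(\A_\lambda^*)$, and
$$\A_\lambda^*J(p,q,\eta)=(0,0,\mu T_0\eta)+\sqrt\lambda\,\big(q,p+\la\mu\eta,\mu\ra,q\mu\big)
=J\B_\lambda(p,q,\eta).$$
Hence $\B=J^{-1}\A^*J$, and $\A^*$ generates $S(t)^*$.
\end{proof}

Bounded functions of $A$ commute with $J$ and with both semigroups. So, by \eqref{NORM},
$$\|\Sigma(t)\varphi(A)\|=\|S(t)\bar\varphi(A)\|=\|S(t)\varphi(A)\|.$$
Moreover, the set \eqref{SPEC} is symmetric with respect to the real axis.
We have thus proved the following.

\begin{corollary}
All the results of Sections~\ref{S7}, \ref{S8} and \ref{S9} hold, with the same constants,
for $\Sigma(t)$ and $\B$ in place of $S(t)$ and $\A$.
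\end{corollary}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\begin{thebibliography}{99}

\bibitem{BOM}
G.J.-M.~Bomisso,
{\it Two-sided weighted-history transfer for abstract systems with infinite memory},
arXiv:2611.31625 (2026).

\bibitem{CP}
V.V.~Chepyzhov, V.~Pata,
{\it Some remarks on stability of semigroups arising from linear viscoelasticity},
Asymptot.\ Anal.\ {\bf 46} (2006), 251--273.

\bibitem{CDP}
M.~Conti, F.~Dell'Oro, V.~Pata,
{\it Some unexplored questions arising in linear viscoelasticity},
J.\ Funct.\ Anal.\ {\bf 282} (2022), 109422.

\bibitem{DAF}
C.M.~Dafermos,
{\it Asymptotic stability in viscoelasticity},
Arch.\ Ration.\ Mech.\ Anal.\ {\bf 37} (1970), 297--308.

\bibitem{DEL}
F.~Dell'Oro,
{\it On the spectrum of the equation of linear viscoelasticity},
Math.\ Nachr.\ {\bf 291} (2018), no.~16.

\bibitem{DLP}
Dell'Oro, Li, Pata,
{\it On the generator of the right-translation semigroup in memory spaces} (2026).

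\bibitem{FGP}
M.~Fabrizio, C.~Giorgi, V.~Pata,
{\it A new approach to equations with memory},
Arch.\ Ration.\ Mech.\ Anal.\ {\bf 198} (2010), 189--232.
Numbering refers to arXiv:0901.4063.

\bibitem{FL}
M.~Fabrizio, B.~Lazzari,
{\it On the existence and asymptotic stability of solutions for linear viscoelastic solids},
Arch.\ Ration.\ Mech.\ Anal.\ {\bf 116} (1991), 139--152.

\bibitem{LL}
K.~Liu, Z.~Liu,
{\it On the type of $C_0$-semigroup associated with the abstract linear viscoelastic system},
Z.\ Angew.\ Math.\ Phys.\ {\bf 47} (1996), 1--15.

\bibitem{LZ}
Z.~Liu, S.~Zheng,
{\it On the exponential stability of linear viscoelasticity and thermoviscoelasticity},
Quart.\ Appl.\ Math.\ {\bf 54} (1996), 21--31.

\bibitem{RIV}
J.E.~Mu\~noz Rivera,
{\it Asymptotic behaviour in linear viscoelasticity},
Quart.\ Appl.\ Math.\ {\bf 52} (1994), 629--648.

\bibitem{PAT1}
V.~Pata,
{\it Exponential stability in linear viscoelasticity},
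Quart.\ Appl.\ Math.\ {\bf 64} (2006), 499--513.

\bibitem{PAT2}
V.~Pata,
{\it Stability and exponential stability in linear viscoelasticity},
Milan J.\ Math.\ {\bf 77} (2009), 333--360.

\bibitem{PAT3}
V.~Pata,
{\it Exponential stability in linear viscoelasticity with almost flat memory kernels},
Commun.\ Pure Appl.\ Anal.\ {\bf 9} (2010), 721--730.

\bibitem{PRU1}
J.~Pr\"uss,
{\it On the spectrum of $C_0$-semigroups},
Trans.\ Amer.\ Math.\ Soc.\ {\bf 284} (1984), 847--857.

\bibitem{PRU2}
J.~Pr\"uss,
{\it Evolutionary integral equations and applications},
Birkh\"auser, Basel, 1993.

\bibitem{SCH}
W.M.~Schmidt,
{\it Diophantine approximation},
Lecture Notes in Mathematics no.~785, Springer, Berlin, 1980.

\bibitem{WEI}
D.~Wei,
{\it Diffusion and mixing in fluid flow via the resolvent estimate},
Sci.\ China Math.\ {\bf 64} (2021), 507--518; arXiv:1811.11904.

\bibitem{ZHOU}
J.~Zhou,
{\it Weighted resolvent peaks and non-resonant caps for coupled contraction semigroups},
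arXiv:2612.01137 (2026).

\end{thebibliography}
\end{document}
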